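\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Complete $L$-functions and Bessel Periods]
{Complete Tensor Product $L$-functions and Bessel Periods for Classical Groups of Hermitian Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70, 22E50; Secondary 11F66, 22E55}
\keywords{Bessel periods, complete $L$-functions, ramified and archimedean zeta integrals}

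\begin{abstract}
A theorem of Jiang and Zhang expresses a Bessel period of an Eisenstein series on an orthogonal or unitary group as a quotient of partial $L$-functions, multiplied by undetermined local integrals. We find the greatest common divisor of these integrals at every place, archimedean places included. It follows that, for a suitable entire section, the period is exactly the quotient of complete $L$-functions
$$
\frac{L(s+\frac12,\tau\times\pi)}{L(s+1,\tau\times\tilde\sigma)L(2s+1,\tau,\rho)}.
$$
There is no condition on the Arthur parameters of $\pi$ and $\sigma$, the groups need not be quasi-split, and the rank of $\tau$ is independent of the depth of the Bessel coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, let $E$ be $F$ or a quadratic extension of $F$, and let $G$ be the special orthogonal or unitary group of an $m$-dimensional space over $E$. Consider a generic isobaric sum $\tau=\tau_1\boxplus\cdots\boxplus\tau_r$ of unitary cuspidal representations on $\GL_j(\BA_E)$, and an irreducible automorphic representation $\sigma$ of the group $G_0$ of the same type in $m-2j$ variables. A section $\phi_s$ induced from $\tau|\det|^s\otimes\sigma$ gives an Eisenstein series on $G$. Denote by $\CZ(s,\phi,\varphi)$ its Bessel period against a form $\varphi$ in a cuspidal representation $\pi$ of a group $H$ in $m-2\ell-1$ variables. Put
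\begin{equation}\label{L}
\CL(s)=\frac{L(s+\frac12,\tau\times\pi)}{L(s+1,\tau\times\tilde\sigma)L(2s+1,\tau,\rho)}.
\end{equation}
Here $\rho$ is $\mathrm{Asai}\otimes\xi_{E/F}^m$ in the unitary case. In the orthogonal case it is $\Sym^2$ for odd $m$ and $\wedge^2$ for even $m$. The $L$-functions are complete, and their local factors are those of the local Langlands parameters.

Suppose that $\pi$ and $\sigma$ have a nonzero Bessel period. The main theorem of Jiang and Zhang \cite{JZ14}, which extends work of Ginzburg, Piatetski-Shapiro and Rallis \cite{GPSR}, states that for quasi-split $G$ and $j=\ell+1$,
$$
\CZ(s,\phi,\varphi)=\CZ_S(s,\phi,\varphi)\,\CL^S(s),
$$
where $\CZ_S$ is a product of local integrals over a finite set $S$ of places. The restrictions on $G$, $j$ and $\ell$ were removed in \cite{So,JZ20,Zh}. A nonvanishing theorem for the integrals in $\CZ_S$ is proved in \cite{JZ20}, but it does not identify their poles. Passing to complete $L$-functions is posed as a problem in \cite{JZ14}, with emphasis on non-generic Arthur parameters.

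For generic representations, the $\gamma$-factors of the corresponding integrals were studied by Soudry, Kaplan, Morimoto, and Cheng and Wang (see \cite{Mo,CW}), and Kaplan \cite{Ka} obtained partial results on their greatest common divisor over $p$-adic fields. For arbitrary representations the closest results concern the doubling method. Yamana \cite{Ya} showed that the doubling integrals have the standard $L$-factor as greatest common divisor at all places, $\tau$ being a character. Cai, Friedberg and Kaplan \cite{CFK} defined local factors for general $\tau$ and split groups through the $\gamma$-factors of generalized doubling integrals.

We introduce in Section 2 a class of \emph{good} sections. It is defined by intertwining operators alone and contains the spherical sections. Our main global result, Theorem \ref{main}, says that $\CZ(s,\phi,\varphi)/\CL(s)$ is entire for every good section, and that for every nonzero factorizable $\varphi$ there is a good section with
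\begin{equation}\label{exact}
\CZ(s,\phi,\varphi)=\CL(s).
\end{equation}
This holds for all $j$ and $\ell$ and all Arthur parameters.

For tempered representations a local functional equation essentially determines the greatest common divisor, because the numerator and denominator of the $\gamma$-factor have no common pole. In general they do have common poles, which the functional equation cannot detect. We recover them by deforming $\pi$, $\sigma$ and their Bessel functional. In a family the poles separate into distinct hyperplanes, and each hyperplane can be examined at a general point.

Section 2 sets up the integrals and states the local theorem. Section 3 proves their continuation in families and constructs the deformation, by adapting an induction of M\oe glin and Waldspurger \cite{MW} (see also \cite{Ch}). Section 4 proves the functional equation that we need. In Section 5 we calculate the greatest common divisor, first for $j=\ell+1$ and then in general, and deduce the global theorem.

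\section{Bessel periods and zeta integrals}

\subsection{Bessel periods}
Let $(V,\langle\ ,\ \rangle)$ be the space defining $G$. Fix $j\ge1$, $\ell\ge0$ and mutually orthogonal hyperbolic pairs $e_{\pm i}$, $1\le i\le\max(j,\ell)$. Let $X$ and $X^*$ be spanned by $e_1,\dots,e_j$ and $e_{-1},\dots,e_{-j}$, and put $V_0=(X+X^*)^\perp$. The stabilizer of $X$ is $P=(\GL(X)\times G_0)U$. Let $N_X\subset\GL(X)$ be the \emph{lower} triangular unipotent subgroup.

Take an anisotropic vector $w_0$ orthogonal to $e_{\pm1},\dots,e_{\pm\ell}$. Let $W$ be the orthogonal complement of these $2\ell+1$ vectors, and $H$ its special orthogonal or unitary group. If $j>\ell$, we may take $w_0=ce_{\ell+1}+e_{-\ell-1}$ with $c\in F^\times$, and we put $w_1=ce_{\ell+1}-e_{-\ell-1}$. We assume that $\dim V_0\ge2$, as in \cite{JZ14}, that $\dim W\ge2$, and, globally, that $H$ is not a split torus.

Put $(a_1,\dots,a_{\ell+1})=(e_{-1},\dots,e_{-\ell},w_0)$, and let $A_i$ be the span of $a_1,\dots,a_i$. The Bessel group of this sequence is
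$$
R=\{g\in G\mid (g-1)A_i\subset A_{i-1}\text{ for }1\le i\le \ell+1\}=H\ltimes N.
$$
Its character is $\psi_R(g)=\psi(\sum_{i\le\ell}\langle ga_{i+1},e_i\rangle)$, where $\psi$ is a nontrivial Galois invariant character of $E\backslash\BA_E$. The spaces $W$ and $V_0$ also form a Bessel pair. Its group $R_0$ is attached to the sequence $(a_{j+1},\dots,a_{\ell+1})$ in $V_0$ if $j\le\ell$, and to $(e_j,\dots,e_{\ell+2},w_1)$ in $W$ if $j>\ell$. Extending $\varphi$ trivially across $N$, we have
$$
\CZ(s,\phi,\varphi)=\int_{R(F)\backslash R(\BA)}E(\phi_s)(g)\varphi(g)\psi_R^{-1}(g)\,dg .
$$
This is the integral of \cite{JZ14}, with $R$ conjugated so that $PR$ is open.

\subsection{Local zeta integrals}
Until Theorem \ref{main}, $F$ is a local field of characteristic zero. We allow the \emph{split} case $E=F\times F$, in which the groups are general linear groups, $\tau=\tau'\boxtimes\tau''$, and $L(s,\tau\times\pi)=L(s,\tau'\times\pi)L(s,\tau''\times\tilde\pi)$. Archimedean representations are Casselman--Wallach representations, tensor products are completed, and functionals are continuous. Write $\tau_s=\tau|\det|_E^s$, and use $\times$ and $\rtimes$ for normalized induction.

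Let $\CB(\pi,\sigma)$ be the space of Bessel functionals on $\pi\otimes\sigma$, whichever group is the larger. For $b\in\CB(\pi,\sigma)$, $v\in\pi$ and $f\in\tau\rtimes\sigma$, put
\begin{equation}\label{Z}
Z_\tau b\,(v,f)=\int_{C\backslash R}b\bigl(\pi(g)v,\omega f(g)\bigr)\psi_R^{-1}(g)\,dg,
\qquad C=R\cap N_XG_0U.
\end{equation}
Here $\omega$ is a Whittaker functional of $\tau$ for the generic character of $N_X$ that makes the integrand $C$-invariant. When it converges, $Z_\tau b\in\CB(\pi,\tau\rtimes\sigma)$. We also allow the auxiliary case $\ell=-1$. There $W=V\oplus Ew_1$, the group $R_0$ is attached to $(e_j,\dots,e_1,w_1)$, and \eqref{Z} is taken with $R=G$ and $\psi_R=1$.

We use the following known results.

\begin{enumerate}
\item[(I)] If $\pi$ and $\sigma$ are irreducible, then $\dim\CB(\pi,\sigma)\le1$ \cite{AGRS,SZ,GGP,JSZ}.

\item[(II)] For factorizable data and large $\Re s$, the integral $\CZ$ is the product of the integrals $Z_{\tau_{v,s}}b_v$, where $\otimes b_v$ is the Bessel period of $\pi$ and $\sigma$. At almost all places the normalized unramified data give the local factor of \eqref{L} (\cite{GPSR,JZ14,So,Zh} and \cite[Section 4]{JZ20}). The contragredient on $\sigma$ reflects our use of bilinear periods.

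\item[(III)] The local Langlands correspondence preserves the doubling $\gamma$-factors of \cite{LR}. For a totally definite group, the local parameters of an automorphic representation of sufficiently regular weight are tempered, and are those of an isobaric automorphic representation of a general linear group. See \cite{Ar,Mk,KMSW,CZ,Is}, \cite[Lemma C.1]{HK}, and, for temperedness, \cite{Ca}.

\item[(IV)] Let $F$ be $p$-adic and $\dim W=\dim V_0+1$. An irreducible tempered $\pi\otimes\sigma$ with $\CB(\pi,\sigma)\ne0$ is weakly contained in the representation of $H\times G_0$ on $L^2(H)$ (\cite{Wa,BP} and \cite[Section 6]{SV}).
\end{enumerate}

\subsection{Good sections}
Let $\sigma$ be irreducible and $\tau$ irreducible and generic. By the Langlands classification, $\tau\otimes\sigma$ is a quotient of a representation induced from an essentially square-integrable $\delta$ with dominant exponent. This gives a parabolic subgroup $Q\subset P$ and a surjection $\Ind_Q^G\delta_s\to\tau_s\rtimes\sigma$, which we fix.

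For $s_0\in\BC$, let $Q'$ be the parabolic subgroup obtained from $Q$ by reversing the roots on which the exponent of $\delta_{s_0}$ is negative. All these roots occur in $U$. The standard intertwining integral
\begin{equation}\label{J}
J=J_{Q|Q'}:\Ind_{Q'}^G\delta_s\longrightarrow\Ind_Q^G\delta_s
\end{equation}
converges near $s_0$. An entire section of $\tau_s\rtimes\sigma$ is \emph{good} if, near every $s_0$, it is the image of a holomorphic section of $\Ind_{Q'}^G\delta_s$. This is a variant of the good sections of Piatetski-Shapiro and Rallis; compare \cite{Ya,Ka}. The condition is empty when $\Re s_0$ is large. The normalized spherical section is good, since its Gindikin--Karpelevich factor for \eqref{J} is finite and nonzero at $s_0$.

\begin{thm}\label{local}
Let $F$ be any local field of characteristic zero, and let $j\ge1$ and $\ell\ge0$. Let $\pi,\sigma,\tau$ be irreducible, with $\tau$ generic, and let $0\ne b\in\CB(\pi,\sigma)$. Then $Z_{\tau_s}b$ continues meromorphically to $\BC$. With $\CL(s)$ the local quotient \eqref{L}:
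\begin{enumerate}
\item $Z_{\tau_s}b\,(v,f_s)/\CL(s)$ is entire for every $v\in\pi$ and every good section $f_s$;
\item for every $v\ne0$ there is a good section with $Z_{\tau_s}b\,(v,f_s)=\CL(s)$.
\end{enumerate}
\end{thm}

The proof is completed in Section 5. Some condition on the section is necessary in (1). For the trivial representations of $H=\SO(2,1)$, $G_0=\SO(2)$ and $\GL_1(\mathbb R)$, the integral is $\int_{S^2}f(x)|x_0|^{s-1}dx$. It has poles at $0,-2,-4,\dots$, while $\CL(s)=2\pi/s$.

\section{The analytic properties of the local integrals}

\subsection{Families}
We consider families
$$
\pi_\lambda=\delta_1|\det|^{\lambda_1}\times\cdots\times\delta_t|\det|^{\lambda_t}\rtimes\pi_0,
$$
with unitary discrete series $\delta_i$ and $\pi_0$, realized on a fixed space by restriction to a maximal compact subgroup. For general linear groups $\pi_0$ is absent. We call $\lambda$ \emph{dominant} if $\Re\lambda_1\ge\dots\ge\Re\lambda_t$ and, except for general linear groups, $\Re\lambda_t\ge0$. Define $\sigma_\nu$ and $\tau_\mu$ in the same way, and put $\Lambda=(\mu,\lambda,\nu)$. Adding $s$ to all the $\mu_i$ twists $\tau_\mu$ by $|\det|^s$. On $\tau_\mu$ we take for $\omega$ the Jacquet functional. It is entire in $\mu$ and always spans the line of Whittaker functionals.

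A \emph{general} point is one outside a countable union of proper real analytic subsets. A general member of a family is irreducible. We allow some coordinates of $\lambda$ and $\nu$ to be frozen, provided that this remains true. By (I), two nonzero meromorphic families of Bessel functionals on the same pair differ by a meromorphic scalar. A meromorphic family is always understood to have local denominators independent of the vectors.

\begin{lem}\label{conv}
Let $b$ be a holomorphic family in $\CB(\pi_\lambda,\sigma_\nu)$. For $\Lambda$ in a compact set and $\Re s$ large, $Z_{\tau_{\mu+s}}b$ converges absolutely and is a holomorphic family of functionals.
\end{lem}

\begin{proof}
Write $g\in N_XG_0U\,tK$ with $t=\mathrm{diag}(t_1,\dots,t_j)$. Whittaker functions satisfy the gauge estimate
$$
O\Bigl(\|t\|^d\prod_i(1+|t_{i+1}/t_i|)^{-n}\Bigr)
$$
for a fixed $d$ and every $n$, locally uniformly in the parameters. This follows from moderate growth and equivariance. If $\ell=-1$, the same reasoning bounds $b(\pi(t)v,u)$ in this way, with an additional factor $(1+|t_1|)^{-n}$. That proves the lemma in this case.

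Let $\ell\ge0$ and $k=\min(j,\ell+1)$. For $g\in R$, the contraction of $g^{-1}(e_1\wedge\dots\wedge e_j)$ with the $R$-fixed vector $a_1\wedge\dots\wedge a_k$ is $\pm g^{-1}(e_{k+1}\wedge\dots\wedge e_j)$. Taking norms, $\theta=|t_1\cdots t_k|$ is comparable to a continuous semialgebraic function on $P\backslash G$ which is positive exactly on the open orbit. In particular $\theta$ is bounded. By the \L ojasiewicz inequality, the coset $Cg$ has a representative whose norm is bounded by a fixed power of $\theta^{-1}\prod_{i>k}\|t_i\|$.

For $i>k$, the number $|t_i|^k/\theta$ is a product of nonnegative powers of the $|t_{h+1}/t_h|$. So the integrand is
$$
O\Bigl(\theta^{\Re s-d'}\prod_{i>k}|t_i|^{\Re s-d'}(1+|t_i|)^{-n}\Bigr)
$$
for every $n$, with $d'$ independent of $s$ and $n$. Volumes in $C\backslash R$ grow polynomially, and the lemma follows. In the split case these bounds are applied to each factor of $E$.
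\end{proof}

Suppose $j\le\ell+1$, so that $C=R\cap P$. A \emph{test section} is one with compact support in the open orbit $P\backslash PR$. On test sections \eqref{Z} always converges. By Frobenius reciprocity and uniqueness of $\omega$, each $T\in\CB(\pi,\tau\rtimes\sigma)$ agrees on test sections with $Z_\tau b$ for a unique $b$. We write $b=\res T$.

We use the same notation when $\ell=0$ and $\tau$ is a twist of a fixed irreducible unitary generic representation. In that case we also require $\omega f|_R$ to have compact support modulo $C$. The Kirillov model contains all compactly supported functions \cite[Section 3]{JS}, so these sections form the full compact induction from $C$ to $R$, and Frobenius reciprocity applies again; compare \cite{JSZ}.

The map $\res$ is natural in $\pi$ and $\sigma$, and it preserves holomorphic families. Indeed, let $\gamma$ be a local section of $R\to C\backslash R$ and $\chi$ a bump function of integral one. Then $(\res T)(v,u)$ is the value of $T$ on a $\pi$-valued test section whose image under $\omega$ is
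$$
\gamma(x)\longmapsto\chi(x)\psi_R(\gamma(x))\,\pi(\gamma(x))^{-1}v\otimes u .
$$

\begin{lem}\label{trans}
Let $\tau=\tau^1\times\tau^2$, where $\tau^1$ has rank $j_1\le\ell+1$. In the domain of Lemma \ref{conv},
$$
\res(Z_{\tau^1\times\tau^2}b)=Z_{\tau^2}b,
$$
where $\res$ removes $\tau^1$.
\end{lem}

\begin{proof}
By holomorphy we may assume that the Jacquet integral for $\tau^1\times\tau^2$ converges. Let $P_1$ stabilize the span of $e_1,\dots,e_{j_1}$, and let $C_2\subset R_2$ be the groups in \eqref{Z} for $\tau^2$. Since $C$ maps onto $N_X$, the Jacquet integral is an integral over $(C\cap P_1)\backslash C$. Thus \eqref{Z} becomes an integral over $(C\cap P_1)\backslash R$. This space fibres over $(R\cap P_1)\backslash R$ with fibre $C_2\backslash R_2$, and the fibre integral is $Z_{\tau^2}b$. For test sections the support in the base is compact, so Fubini's theorem applies.
\end{proof}

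\subsection{The non-open orbits}
For $a,a'\in V$, let $a\wedge a'$ now denote the element $v\mapsto\langle v,a'\rangle a-\langle v,a\rangle a'$ of the Lie algebra of $G$.

\begin{lem}\label{bdry}
Let $j=\ell+1$. If some nonzero $T\in\CB(\pi_\lambda,\tau_\mu\rtimes\sigma_\nu)$ has $\res T=0$, then
\begin{equation}\label{hyp}
\Re\Bigl(\sum n_i\mu_i+\sum m_k\lambda_k\Bigr)=-d
\end{equation}
for integers $n_i\ge0$ and $m_k$ with $\max(1,\sum|m_k|)\le\sum n_i\le j$. Here $d$ belongs to a closed discrete subset of $[\frac12,\infty)$ independent of $\Lambda$.
\end{lem}

\begin{proof}
Identify $Pg$ with $x=g^{-1}X$. There are finitely many $R$-orbits \cite[Chapters 4, 5]{GRS}, and the open one is defined by $x^\perp\cap A_j=0$. Apply Bruhat's theory to an orbit that is open in the support of $T$. We obtain a point $x$ outside the open orbit and a nonzero functional on
\begin{equation}\label{fibre}
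\delta_P^{1/2}\tau\otimes\sigma\otimes\pi\otimes\Sym^n(\mathcal N)
\end{equation}
that transforms by $\psi_R\delta_{R_x}$ under the stabilizer $R_x$. Here $\mathcal N$ is the conormal space, and $n=0$ if $F$ is $p$-adic. Let $U_x$ be the unipotent radical of the stabilizer of $x$ in $G$. Then $N\cap U_x$ acts unipotently on \eqref{fibre}, so $\psi_R$ is trivial on it.

Say that $y\in\{x,x^\perp\}$ \emph{jumps at} $i$ if $a_i\in y+A_{i-1}$. Suppose $y$ jumps at $i\le\ell$ but not at $i+1$. Choose $a\in y\cap(a_i+A_{i-1})$ and $a'\in(y+A_i)^\perp$ with $\langle a_{i+1},a'\rangle\ne0$. Then $\exp(Ea\wedge a')\subset N\cap U_x$, and $\psi_R$ is nontrivial on it. This is impossible, so a jump at any index forces a jump at $j$.

Now $x^\perp$ does jump, so $w_0\in x^\perp+A_\ell$. Hence $Y=x\cap A_\ell^\perp$ is orthogonal to $w_0$, and $\beta=\dim Y\ge1$. If $x\cap A_\ell\ne0$, then $x$ jumps at $j$, so $Y$ meets $w_0+A_\ell$. This contradicts $Y\perp w_0$. Thus $Y\subset A_\ell\oplus W$ and $Y\cap A_\ell=0$, and after moving $x$ by $N$ we have $Y\subset W$. In the split case, use a factor of $E$ in which $x^\perp$ jumps, and take $Y$ in the other factor.

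For $t\in F^\times$, let $h(t)\in H$ act by $t$ on $Y$, by $t^{-1}$ on a dual isotropic subspace, and trivially on their orthogonal complement. Write $|t|^\beta$ for its modulus on $Y$. Let $U_Y\subset G$ be the unipotent subgroup of positive weights. Both $h(t)$ and $U_Y$ stabilize $x$ and act trivially on $x^\perp/x$. Moreover
$$
R\cap U_Y=(H\cap U_Y)\exp(A_\ell\wedge Y)\subset\ker\psi_R .
$$
Since $x/Y$ embeds in the dual of $A_\ell$, the second factor induces all of $\mathrm{Hom}(x/Y,Y)$ on $x$. Filter $\Sym^n(\mathcal N)$ by weights. On a suitable graded piece our functional is nonzero, and it factors through the Jacquet modules of $\tau$ and $\pi$ along the stabilizers of $Y$.

Let $|t|^{\alpha_\tau}$ and $|t|^{\alpha_\pi}$ be the absolute values of the relevant normalized exponents. Let $\delta_H$ be the modulus of $h(t)$ on $H\cap U_Y$. Its modulus on $U_Y$ is $\delta_H|t|^{\beta(2\ell+1)}$, and this is also the product of $\delta_P$ and the modulus on $\mathrm{Hom}(x/Y,Y)$. The space $\mathcal N$ lies in $\mathrm{Lie}(U_x)$, so its weights are nonnegative. The positive weights in $\mathrm{Lie}(R_x)$ contribute $\delta_H|t|^{\beta\ell}$ to $\delta_{R_x}$. Equivariance under $h(t)$ therefore gives
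$$
\alpha_\tau+\alpha_\pi+\tfrac12\beta(2\ell+1)+n'=\beta\ell-n'',\qquad n',n''\in\tfrac12\mathbb Z_{\ge0}.
$$

Finally, an exponent of a member of a family is the sum of a Weyl conjugate of its parameter and an exponent satisfying the temperedness inequalities. The latter lies in a fixed discrete set. For $p$-adic $F$ this is the geometric lemma with Casselman's criterion. For archimedean $F$ it follows from the description of Jacquet modules by characters and the induced character formula \cite{HS}. So $\alpha_\tau=\sum n_i\Re\mu_i+d'$ and $\alpha_\pi=\sum m_k\Re\lambda_k+d''$, with $\sum n_i=\beta\ge\sum|m_k|$ and $d',d''\ge0$.
\end{proof}

\subsection{Meromorphic continuation}
Let $j=\ell+1$. Let $w$ fix $V_0$ and send $e_{\pm i}$ to $(-1)^ie_{\mp(j+1-i)}$. Conjugation by $w$ preserves our character of $N_X$. It carries $\tau$ to a representation $\tau^*$ with the same Whittaker functional. For irreducible $\tau$ this is the conjugate dual. Put
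$$
M:\tau\rtimes\sigma\to\tau^*\rtimes\sigma,\qquad Mf(g)=\int_Uf(w^{-1}ug\varepsilon)\,du .
$$
Here $\varepsilon=1$, unless $G$ is orthogonal and $j$ is odd. In that case $\varepsilon$ is $1$ on $W$ and $-1$ on $W^\perp$. Conjugation by $\varepsilon$ preserves $\psi_R$ and fixes $H$ pointwise, so $M$ pulls Bessel functionals back to Bessel functionals.

\begin{prop}\label{cont}
Let $j=\ell+1$, and let $b\not\equiv0$ be a holomorphic family on a ball in the $(\lambda,\nu)$-space. Then $Z_{\tau_\mu}b$ continues meromorphically to all $\mu$. Its polar set lies in the union of the sets \eqref{hyp}.
\end{prop}

\begin{proof}
Let $F$ be $p$-adic. Work over the ring of regular functions on the torus of unramified twists. By the preceding proof, the $(R,\psi_R)$-coinvariants contributed by a non-open orbit are either zero or a quotient of a twisted tensor product of Jacquet modules, on which quotient $h(\varpi)$ acts trivially. By the geometric lemma they are killed by a product of factors $1-uq^{-l(\Lambda)}$, with $u\in\BC^\times$ and $l$ a linear form as in \eqref{hyp}. Let $\Delta$ be the product over all non-open orbits. In the coinvariants, $\Delta$ times any vector equals a test vector. So $\Delta Z_{\tau_\mu}b\,(v,f)$ is a finite sum of values of $b$ with regular coefficients.

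Let $F$ be archimedean. For $\mu$ far in the negative direction, $T_\mu=(Z_{\tau_\mu^*}b)\circ M$ is a nonzero meromorphic family, by Lemma \ref{conv}. The function $p(g)=\det(\langle g^{-1}e_i,a_k\rangle)_{i,k\le j}$ is right $R$-invariant and equals $1$ on $R$. Multiplication by the smooth function $|p|^{2n}$ is an $R$-map from $\tau_\mu\rtimes\sigma$ to $\tau_{\mu-2n}\rtimes\sigma$. Hence
$$
T'_\mu=T_{\mu-2n}\circ|p|^{2n}
$$
is meromorphic on any given ball of $\mu$, once $n$ is large. We have $\res T'_\mu=\res T_{\mu-2n}=u(\Lambda)b$ for a meromorphic scalar $u$, and $u\not\equiv0$ by Lemma \ref{bdry}. By the same lemma, $u^{-1}T'$ is at a general point the only functional with restriction $b$. So these families agree with each other and with the convergent integral.

In both cases the family is holomorphic on test sections. Its leading coefficient at a general point of a polar divisor is therefore killed by $\res$, and Lemma \ref{bdry} applies.
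\end{proof}

\subsection{Deformation of Bessel functionals}

\begin{prop}\label{def}
Consider two families on any Bessel pair of spaces of dimension at least two. Every Bessel functional at a dominant point extends to a holomorphic family near that point.
\end{prop}

\begin{proof}
An \emph{auxiliary block} is a unitary principal series $\kappa$ of a general linear group, twisted by $|\det|^z$ with $z$ real and frozen. Given a functional $T$, we may induce one member of the pair with $\kappa_z$, taking $z$ so large that $Z_{\kappa_z}T$ converges. Whenever $\res$ is defined, a deformation of $Z_{\kappa_z}T$ yields a deformation of $T$.

Choose each new $z$ outside a countable set. We can then arrange that at the given point the rank-one intertwining operators depending on $z$ are holomorphic and invertible, and that no relation \eqref{hyp} holds in which a frozen exponent has nonzero total coefficient.

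One such step, with $\ell=0$, makes the dimensions differ by one. We now argue by induction on the number of unfrozen blocks, allowing any number of auxiliary ones. If there is no unfrozen block, there is nothing to deform.

Otherwise choose an unfrozen block $\delta$, of rank $a$, whose real exponent has the largest absolute value $e$ in the two representations. By dominance we may take it outermost among the unfrozen blocks of its representation. Call that representation $\sigma$ and the other $\pi$. If $\sigma$ is on the larger space, add an auxiliary character to $\pi$. Now $\sigma$ is on the smaller space, and we add to it an auxiliary block of rank $a$. Moving $\delta$ past the auxiliary blocks gives an isomorphism of families near the point,
$$
\kappa_z\rtimes\sigma\cong\tau\rtimes\sigma_1 .
$$
Here $\tau=\delta$ if $E$ is a field. In the split case, one factor of $\tau$ is $\delta$ or its dual, with exponent $e$, and the other is auxiliary. We are in the case $j=\ell+1=a$, and $(\pi,\sigma_1)$ has fewer unfrozen blocks.

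No relation \eqref{hyp} holds at our point. Indeed the frozen exponents would have to cancel, and the left side would then be at least $e(\sum n_i-\sum|m_k|)\ge0$. Let $T\in\CB(\pi,\tau\rtimes\sigma_1)$, and deform $\res T$ to a family $b$ by induction. By Proposition \ref{cont}, $Z_\tau b$ is holomorphic near the point. By Lemma \ref{bdry}, its value there is $T$.
\end{proof}

An irreducible pair is a quotient of a dominant member of a family with the same Langlands parameters. We may pull its functional back, deform it, and specialize. So for $j=\ell+1$ its zeta integral is meromorphic.

\section{The local functional equation}

In this section $j=\ell+1$. By Lemma \ref{bdry} and (I), there is a nonzero meromorphic function $\Gamma$ with
$$
(Z_{\tau^*}b)\circ M=\Gamma(\tau,\pi,\sigma)\,Z_\tau b .
$$
Write $\doteq$ for equality up to a sign and a factor $Ae^{l(\mu)}$, where $A\ne0$ and the linear form $l$ are independent of $\pi$ and $\sigma$. Changing $\psi$, changing the measures, or multiplying $c$ by a square affects $\Gamma$ only by such a factor: one rescales the $e_i$, and $w$ changes by a central element of $\GL(X)$.

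\begin{prop}\label{fe}
For irreducible $\pi,\sigma$ with $\CB(\pi,\sigma)\ne0$, and $\tau=\tau_\mu$,
\begin{equation}\label{gamma}
\Gamma(\tau,\pi,\sigma)\doteq\frac{\gamma(\frac12,\tau\times\pi)}{\gamma(0,\tau\times\tilde\sigma)\,\gamma(0,\tau,\rho)} .
\end{equation}
\end{prop}

The identity then holds in families as well, since their general members are irreducible. We prove it in three steps.

\subsection{Characters}
Let $j=1$ and $\tau=\chi$. We compare with the doubling method; for global relations of this kind see \cite{GS}. In the orthogonal case we pass to full orthogonal groups. One of $W$ and $V_0$ has odd dimension, so $b$ extends to an invariant form on irreducible representations containing $\pi$ and $\sigma$. This changes $\Gamma$ at most by a sign.

Let $W^-$ be $W$ with its form negated, and let $n=\dim W$. Let $I_W(\chi)$ be the degenerate principal series of the isometry group of $W\oplus W^-$ attached to the diagonal $W^\Delta$. Let $M_W$ be its standard intertwining operator, and put $\pi(\Phi)=\int_H\Phi(h,1)\pi(h)\,dh$. By \cite{LR} and (III), this is meromorphic on $K$-finite data, and
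$$
\pi(M_W\Phi)=\Gamma_W(\chi,\pi)\pi(\Phi),\qquad \Gamma_W(\chi,\pi)\doteq\gamma(\tfrac12,\chi\times\pi)/c_n(\chi).
$$
In the unitary and orthogonal cases respectively,
$$
c_n(\chi)=\prod_{i=0}^{n-1}\gamma(i+1-n,\chi|_{F^\times}\xi_{E/F}^i),\qquad
c_n(\chi)=\prod_{i=1}^{[n/2]}\gamma(2i-n,\chi^2).
$$

Identify $V\oplus V_0^-$ with $W\oplus W^-$, taking $w_0$ as the copy of $w_1$ in $W^-$. The diagonal and antidiagonal are $W^\Delta=V_0^\Delta\oplus Ee_1$ and $W^\nabla=V_0^\nabla\oplus Ee_{-1}$. For $u\in\sigma$ and $g\in G$, put
$$
f_\Phi(g)=\int_{G_0}\Phi(g_0g)\,\sigma(g_0)^{-1}u\,dg_0 .
$$
This is a doubling integral for $\tilde\sigma$, and $f_\Phi\in\chi\rtimes\sigma$. Combining the integrations over $G_0$ and $G_0\backslash H$ gives
\begin{equation}\label{dbl}
Z_\chi b\,(v,f_\Phi)=b(\pi(\Phi)v,u).
\end{equation}
This is not identically zero, and it persists under continuation.

Up to its Weyl element, $M_W$ is integration over the product of $\exp(V_0^\nabla\wedge V_0^\nabla)$ and $\exp(e_{-1}\wedge W^\nabla)$. The function $\Phi$ is left invariant under $\exp(e_{-1}\wedge V_0^\Delta)$, and modulo this group the second factor is the unipotent radical opposite to $U$. So $M_W=M_{V_0}\circ M$, up to normalizations. Here $M\Phi$ is given by the same integral as $Mf$, and it restricts to $I_{V_0}(\chi|\cdot|^{-1/2})$. Therefore
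$$
f_{M_W\Phi}\doteq\Gamma_{V_0}(\chi|\cdot|^{-1/2},\tilde\sigma)\,Mf_\Phi .
$$
By \eqref{dbl}, $\Gamma\doteq\Gamma_W(\chi,\pi)/\Gamma_{V_0}(\chi|\cdot|^{-1/2},\tilde\sigma)$. Since $c_n(\chi)/c_{n-1}(\chi|\cdot|^{-1/2})\doteq\gamma(0,\chi,\rho)$, this is \eqref{gamma}.

\subsection{Multiplicativity}
The operator $M$ for $\tau^1\times\tau^2$ is, up to sign, the composite of the standard operators associated with
$$
\tau^1\times\tau^2\to\tau^1\times\tau^{2*}\to\tau^{2*}\times\tau^1\to\tau^{2*}\times\tau^{1*}.
$$
By Lemma \ref{trans} and the naturality of $\res$, the first and third arrows contribute $\Gamma(\tau^2)$ and $\Gamma(\tau^1)$. The middle arrow multiplies the Jacquet functional by the inverse of Shahidi's local coefficient \cite{Sh}. Thus
$$
\Gamma(\tau^1\times\tau^2)\doteq\Gamma(\tau^1)\,\Gamma(\tau^2)\,\gamma(0,\tau^1\times\widetilde{\tau^{2*}})^{-1}.
$$
The right side of \eqref{gamma} obeys the same rule. Neither side changes on passing to a generic subrepresentation, to which the Whittaker functional restricts nontrivially. This proves \eqref{gamma} whenever $\tau$ embeds in a principal series, and in particular for archimedean $F$.

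\subsection{Supercuspidal representations}
Let $F$ be $p$-adic. We combine the global method of Shahidi with Poincar\'e series, in the manner of \cite[Section 16]{SV}.

Realize the local data at a place $v_0$ of a totally real field $\dot F$, with $\dot E$ equal to $\dot F$ or a CM extension, and with $H$ and $G_0$ totally definite. Up to an unramified twist, a given supercuspidal representation is the component, at a chosen place of $\dot E$ over $v_0$, of a cuspidal $\dot\tau$ that is unramified at all other finite places of $\dot E$ \cite[Appendice 1]{He1}. We prove \eqref{gamma} for the twists of $\dot\tau_{v_0}$.

First let $\pi,\sigma$ be components of automorphic representations with nonzero period. Suppose that these have sufficiently regular weights and are unramified outside a fixed large finite set $S$. The functional equation of the Eisenstein series, (II), and the Gindikin--Karpelevich formula express $\prod_{v\in S}\Gamma_v$ through partial $L$-functions. Apply the functional equations of those $L$-functions, using (III) and, for $\rho$, \cite{Sh,He2}. This gives the product of the identities \eqref{gamma} over $S$. They are known for $v\ne v_0$, so the one at $v_0$ follows. Up to sign, its implied factor does not depend on the automorphic pair.

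Next, the local components of such pairs weakly contain $L^2(H(F))$. To see this, for $\alpha=\otimes\alpha_v\in C_c^\infty(H(\BA))$ put
$$
K_\alpha(h,g)=\sum_{\gamma\in H(\dot F)}\alpha(g^{-1}\gamma h),\qquad h\in H(\BA),\ g\in G_0(\BA).
$$
Unfolding shows that $\overline{K_\alpha}$ is orthogonal to every pair with zero period. Fix $\alpha_\infty\ne0$ isotypic for $H_\infty\times G_{0,\infty}$ with sufficiently regular weights. Let $\alpha_{v_1}$ be the characteristic function of a small congruence subgroup at an auxiliary place. Let $\alpha'$ run through the translates of $\alpha$ by a compact subset of $(H\times G_0)(F)$. Then
$$
\langle K_\alpha,K_{\alpha'}\rangle=\int_{G_0(\dot F)\backslash G_0(\BA)}\sum_\gamma(\alpha*\alpha'^*)(g^{-1}\gamma g)\,dg .
$$
Only finitely many characteristic polynomials occur in the sum. If the congruence subgroup is small enough, $\gamma$ must be unipotent, hence $1$. So the inner product is a fixed positive multiple of $\langle\alpha_{v_0},\alpha'_{v_0}\rangle$, as required.

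Now take an arbitrary pair and deform its functional by Proposition \ref{def}. Normalize the family to have value $1$ on a fixed vector. By (I) and Bernstein's continuation principle \cite{Ba}, it is rational on the torus of unramified twists. The proof of Proposition \ref{cont} shows that $\Gamma$ is rational too.

A general unitary point therefore carries a nonzero functional. By Proposition \ref{def} this extends holomorphically to a neighbourhood, where the rational function $\Gamma$ specializes to the factor of each pair. The unitary points of a small such neighbourhood form an open subset of the tempered dual. By (III), (IV) and the weak containment, the automorphic pairs considered above are dense in it. Hence \eqref{gamma} holds for the whole family, and so for the given pair.

If $E$ is a field, multiplicativity finishes the proof. In the split case we have obtained \eqref{gamma} for twists of $\delta\boxtimes\kappa$ and $\kappa\boxtimes\delta$, with $\delta$ any supercuspidal and $\kappa$ some unramified representation. For any $\tau$, a product of these has the cuspidal support of $\tau\times\kappa'$ with $\kappa'$ a principal series. For general twists of the supercuspidal factors both products are irreducible, hence isomorphic. Multiplicativity, applied to $\tau\times\kappa'$, completes the proof of Proposition \ref{fe}.\qed

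\section{Ramified calculation and complete $L$-functions}

For the families of Section 3, put
$$
\CL(\Lambda)=\frac{L(\frac12,\tau_\mu\times\pi_\lambda)}{L(1,\tau_\mu\times\widetilde{\sigma_\nu})\,L(1,\tau_\mu,\rho)} .
$$
Let $\Lambda_0=(\mu_0,\lambda_0,\nu_0)$ have all three components dominant, with no frozen coordinate. Define $Q'$ and $J$ at $\Lambda_0$ as in \eqref{J}. The operator $J$ is holomorphic near $\Lambda_0$, and its source is a family at a dominant point.

\begin{thm}\label{family}
Let $j\ge1$ and $\ell\ge-1$. Let $b$ be a holomorphic family near $(\lambda_0,\nu_0)$, nonzero at that point. Then $Z=Z_{\tau_\mu}b$ continues meromorphically to all $\mu$, and
$$
Z\circ J=\CL(\Lambda)\,B,
$$
where $B$ is holomorphic near $\Lambda_0$ and $B(\Lambda_0)\ne0$.
\end{thm}

\subsection{The case $j=\ell+1$}
The leading Laurent coefficient of $Z\circ J$ along the $s$-line through $\Lambda_0$ is a nonzero Bessel functional at a dominant point. By Proposition \ref{def} it extends to a holomorphic family $B_0$. Then $Z\circ J=u(\Lambda)B_0$ with $u$ meromorphic. It suffices to prove that $u/\CL$ is a unit at $\Lambda_0$, that is,
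\begin{equation}\label{ord}
\ord_D(Z\circ J)=\ord_D\CL
\end{equation}
for every prime divisor germ $D$ at $\Lambda_0$. The order of a family of functionals means the minimum of the orders of its values.

Call $D$ \emph{negative} if it is a hyperplane $l(\Lambda)=d$, where $l$ is a real linear form increasing with $s$ and $\Re d<0$. Call it \emph{positive} if instead $\Re d>0$. No divisor is both. A complex hypersurface on which $\Re l$ is constant is a level set of $l$. So by Proposition \ref{cont} the polar divisors of $Z$ are negative, and those of $Z^*=Z_{\tau_\mu^*}b$ are positive. Test sections show that neither family vanishes along a divisor near $\Lambda_0$.

The $L$-factor of a tempered parameter has no zero, and has no pole in $\Re s>0$. So all zeros and poles of $\CL$ are negative. Recall also that a standard intertwining operator is a product of rank-one operators. Each of these depends only on one $\langle\Lambda,\alpha^\vee\rangle$, and is holomorphic and invertible off a discrete set of its values.

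Suppose $D$ is not negative. The roots occurring in $J$ lie in $U$ and have negative real part at $\Lambda_0$. Hence $J$ is invertible at a general point of $D$, and both sides of \eqref{ord} are zero.

Suppose $D$ is negative. Let $M':\tau^*\rtimes\sigma\to\tau\rtimes\sigma$ be the operator $M$ for $\tau^*$. It factors as $M'=J\circ J'$, where $J'$ involves only the roots in $U$ with nonnegative real part at $\Lambda_0$. Thus $J'$ is holomorphic and invertible at a general point of $D$. Since $\ord_DZ^*=0$,
$$
\ord_D(Z\circ J)=\ord_D(Z\circ M')=\ord_D\Gamma(\tau^*,\pi,\sigma).
$$
By Proposition \ref{fe} and the conjugate self-duality of the parameters of $\pi$ and $\sigma$, the last function is a unit times
$$
\CL(\Lambda)\cdot\frac{L(0,\tau^*\times\tilde\sigma)\,L(0,\tau^*,\rho)}{L(\frac12,\tau^*\times\pi)} .
$$
The fraction consists of tempered $L$-factors evaluated at $-l(\Lambda)$ or $\frac12-l(\Lambda)$, with $l$ increasing with $s$. None of them has a pole along a negative divisor. This proves \eqref{ord}.

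\subsection{Reduction of the other cases}
Fix a unitary principal series $\kappa$, and let $z$ be a complex variable. In each remaining case we shall induce one member of the pair $(\pi,\tau\rtimes\sigma)$ with $\kappa_z$, and construct a family $T'$ of functionals on the new pair. It will be meromorphic for all $\mu$ and large $\Re z$, and will have two properties:
\begin{enumerate}
\item[(a)] $\res T'=Z_\tau b$ on a nonempty open set where the latter converges;
\item[(b)] for general large real $z_0$, we have $T'\circ J=\CL B'$ with $B'$ holomorphic and nonzero at $(\Lambda_0,z_0)$.
\end{enumerate}
This suffices. Property (a) continues $Z$, and $Z\circ J=\CL B$ with $B=\res B'$ holomorphic. Increase $z_0$ so that $Z_{\kappa_z}B$ converges near $(\Lambda_0,z_0)$. It is proportional to $B'$ and has the same restriction, so it equals $B'$. Hence $B(\Lambda_0)\ne0$.

\subsection{The case $j>\ell+1$}
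This includes $\ell=-1$. Take $\kappa$ of rank $r=j-\ell-1$, and put $b'=Z_{\kappa_z}b\in\CB(\pi,\kappa_z\rtimes\sigma)$. This is an integral of the auxiliary type $\ell=-1$.

It is nonzero for large $\Re z$, by the usual argument of \cite{JPSS}. If it vanished, sections supported in the big cell would show that the integral of $b(\pi(g)v,u)\,\omega(\kappa_z(g)\xi)|\det g|^d$, over $\GL_r$ modulo its maximal unipotent subgroup, vanishes for all data. Here $d$ comes from a modulus character. Convolving $v$ along $E^r\wedge w_1$ multiplies the integrand by an arbitrary test function of one row of $g$. This reduces the vanishing to $\GL_{r-1}$. Repeating with the remaining columns gives $b(v,u)\omega(\xi)=0$ for all data, which is false.

The integral $Z_\tau b'$ is of the type $j=\ell+1$. By Lemmas \ref{trans} and \ref{bdry} it continues $Z_{\tau\times\kappa_z}b$. Let $A:\kappa_z\times\tau\to\tau\times\kappa_z$ be the standard operator, and $u$ its local coefficient. Then
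$$
T'=u\cdot(Z_\tau b')\circ A
$$
continues $Z_{\kappa_z\times\tau}b$, and Lemma \ref{trans} gives (a).

For large $z_0$ the Langlands order puts $\kappa_z$ first. So the operator \eqref{J} for $(\tau,\kappa_z\rtimes\sigma)$ is $A\circ J$. For general $z_0$, the function $u$ is a unit at $(\Lambda_0,z_0)$, and so are the $L$-factors involving $\kappa_z$. Thus (b) follows from Section 5.1.

\subsection{The case $j\le\ell$}
We interchange two integrals by the Rankin--Selberg functional equation, as Soudry does in his multiplicativity arguments. Let $V'=V\oplus Ew'$ with $\langle w',w'\rangle=-\langle w_0,w_0\rangle$. Let $P'$ be the parabolic subgroup stabilizing $X'=A_\ell\oplus E(w_0+w')$. Take $\kappa$ on $\GL(X')$, and use it to induce $\pi$. There are two functionals on the pair $(\kappa_z\rtimes\pi,\tau_s\rtimes\sigma)$:
$$
T_1=Z_{\kappa_z}(Z_{\tau_s}b),\qquad T_2=Z_{\tau_s}(Z_{\kappa_z}b).
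$$
The outer integral in $T_1$ has $\ell=0$, so $\res T_1=Z_{\tau_s}b$. The outer integral in $T_2$ has $\ell=-1$, and the inner one has $(\ell+1,j)$ in place of $(j,\ell)$. By the cases already proved, $T_2$ is meromorphic and satisfies (b). We show that $T_2=uT_1$, where $u$ is a unit times $\gamma(\frac12+z-s,\kappa\times\tau^*)$. Then $T'=u^{-1}T_2$ has both properties.

Put $r=\ell-j$, and let $A^0$ be the span of $a_{j+1},\dots,a_\ell$. Restrict to sections of the tensor product with compact support in the open orbit $(P\cap P')\backslash G$ in the product of the two flag varieties. On combining the integrations, $T_1$ becomes an integral over $N_XR_0\backslash G$, and $T_2$ an integral over $N_XR_0\exp(X\wedge A^0)\backslash G$. Their Whittaker functionals on $\kappa$ correspond respectively to the ordered bases
$$
(a_1,\dots,a_\ell,w_0+w'),\qquad(a_{j+1},\dots,a_\ell,w_0+w',a_1,\dots,a_j).
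$$
The group $P\cap P'$ is generated by $R_0$, $\GL(X^*)$, $\GL(A^0)$ and $\exp(X\wedge A^0)$. So $T_i$ is the integral over the orbit of the fibre functional
\begin{equation}\label{fib}
\int\Psi_i(\kappa_z(h)\xi',\xi)\,b(v,\sigma(h)u)\,|\det h|^d\,dh .
\end{equation}
Here $h$ runs over $\GL(A^0)$ modulo its maximal unipotent subgroup, and $d$ is the same for both $i$. Let $\mathcal W'$ be the Whittaker function of $\xi'\in\kappa_z$ in the first basis, and $\mathcal W$ that of $\xi\in\tau_s$, viewed on $\GL(X^*)$. Up to rescaling the bases,
\begin{align*}
\Psi_1&=\iint\mathcal W'\begin{pmatrix}g&&\\x&1_r&\\&&1\end{pmatrix}\mathcal W(g)|\det g|^{-r/2}\,dx\,dg,\\
\Psi_2&=\int\mathcal W'\begin{pmatrix}&1_{r+1}\\g&\end{pmatrix}\mathcal W(g)|\det g|^{r/2}\,dg,
\end{align*}
with $g$ taken modulo the maximal unipotent subgroup of $\GL_j$. These are the two sides of the functional equation for $\GL_{\ell+1}\times\GL_j$ \cite{JPSS,Ja}. Hence $\Psi_2=u\Psi_1$.

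It remains to connect the domains. By the gauge estimate, with the Iwasawa decomposition in $x$ when $i=1$, the full multiple integral \eqref{fib} converges absolutely on a cone. For $i=1$ the cone is given by $\Re s$ and $\Re(z-s)$ both large; for $i=2$, by $\Re z$ and $\Re(s-z)$ both large. This justifies combining the integrations. The continued $\Psi_i$ still satisfy a gauge estimate in $h$. So the $h$-integral converges for $z-s$ bounded and $\Re z$ large, and this region meets both cones. Therefore $T_2=uT_1$ on our sections. The Kirillov model of $\kappa$ shows that $T_1$ is nonzero on them, and (I) gives the equality on all sections. Theorem \ref{family} is proved.\qed

\subsection{Proof of Theorem \ref{local}}
Pull $b$ back to dominant members of families and deform it by Proposition \ref{def}. The $s$-line is not contained in the polar set of $Z$, because it meets the domain of convergence. Restricting Theorem \ref{family} to this line gives the continuation and assertion (1).

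On the line, $B$ factors through $\pi$, and $B(s_0)\ne0$. The vectors $v$ with $B(s_0)(v,\cdot)=0$ form a proper closed invariant subspace of $\pi$, which is zero. So, given $v\ne0$, there is at every $s_0$ a good germ $f$ for which $Z(v,f)/\CL$ does not vanish at $s_0$.

Outside a discrete set $\Sigma$, the operator \eqref{J} is invertible at $s_0$ and every germ is good. At every point, goodness and the value of $Z(v,f)/\CL$ depend only on a finite jet of $f$, since $J^{-1}$ is meromorphic. Finite jets on a discrete set can be interpolated by an entire function with values in a Fr\'echet space. In the $p$-adic case, periodicity in $s$ lets us work with the vectors fixed by one open compact subgroup.

We thus find a good section $f_1$ with $h_1=Z(v,f_1)/\CL\not\equiv0$. Interpolating on $\Sigma\cup h_1^{-1}(0)$, we find a good section $f_2$ such that $h_2=Z(v,f_2)/\CL$ has no zero in common with $h_1$. Choose entire functions with $c_1h_1+c_2h_2=1$. The section $c_1f_1+c_2f_2$ proves (2).\qed

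\medskip
We return to the number field $F$. A global section is good if it is a product of good local sections, almost all of them normalized and spherical.

\begin{thm}[Main]\label{main}
Let $j\ge1$ and $\ell\ge0$, and let $G$, $G_0$ and $H$ be as in Section 2.1, not necessarily quasi-split. Let $\tau$ be a generic isobaric sum of unitary cuspidal representations, $\sigma$ an irreducible automorphic representation of $G_0(\BA)$, and $\pi$ an irreducible cuspidal representation of $H(\BA)$. Assume that $\pi$ and $\sigma$ have a nonzero Bessel period. Let $\varphi\in\pi$ be nonzero and factorizable.
\begin{enumerate}
\item For every good section $\phi_s$, the quotient $\CZ(s,\phi,\varphi)/\CL(s)$, defined for large $\Re s$, extends to an entire function.
\item There is a good section $\phi_s$ such that
$$
\CZ(s,\phi,\varphi)=\frac{L(s+\frac12,\tau_1\times\pi)\cdots L(s+\frac12,\tau_r\times\pi)}{L(s+1,\tau\times\tilde\sigma)\,L(2s+1,\tau,\rho)},
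$$
where all the $L$-functions are complete.
\end{enumerate}
\end{thm}

\begin{proof}
By (II), for large $\Re s$ the quotient $\CZ/\CL$ is a nonzero constant times the product of $Z_{\tau_{v,s}}b_v(\varphi_v,\phi_{v,s})/\CL_v(s)$ over a finite set of places. Every $b_v$ is nonzero. Apply Theorem \ref{local} at each of these places.
\end{proof}

\section{Final Remark}

The archimedean components of the section in \eqref{exact} are smooth; we do not claim that they can be taken $K$-finite. At a single point $s_0$, however, $K$-finite data suffice, because the functional $B(s_0)$ is nonzero on $K$-finite vectors. The period is holomorphic wherever the Eisenstein series is. Hence, under the hypotheses of Theorem \ref{main}, at every $s_0\in\BC$ some Eisenstein series attached to a holomorphic $K$-finite section has a pole of order at least that of the complete quotient $\CL(s)$. This includes the poles contributed by ramified and archimedean factors.

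\end{document}
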